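\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mthm}{Theorem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Valx}{\mathrm{Val}^*_{X\ni x}}

\numberwithin{equation}{section}

\title{Initial monomials, Seshadri constants and stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abban and Zhuang that bounds the local $\delta$-invariant of an ample line bundle from below by a Seshadri constant, including its equality cases. The proof degenerates basis type divisors to monomials and uses neither adjunction for stability thresholds nor multi-graded linear series.
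\end{abstract}

\maketitle

\section{Introduction}

The K-stability of a Fano variety is governed by its $\delta$-invariant: the variety is uniformly K-stable exactly when this invariant exceeds one \cite{FO18,BJ20}. Lower bounds for $\delta$-invariants are hard to come by, since they must account for all valuations at once. Abban and Zhuang \cite{AZ23} found such a bound in terms of the Seshadri constant on a complete intersection surface. They used it to establish the uniform K-stability of smooth Fano hypersurfaces of index $r\ge 3$ and dimension at least $r^3$, and of most families of Fano threefolds of Picard number one. The purpose of this article is to give a simpler proof of their bound.

\begin{mthm}[Theorem \ref{thm:main}]\label{main-1}
Let $L$ be an ample line bundle on a projective variety $X$ of dimension $n\ge 2$. Suppose that $n-2$ members of $|L|$ cut out an integral surface $S$, and let $x$ be a smooth point of $S$. Then
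\[
\delta_x(L)\ge \frac{n+1}{(L^n)}\cdot \varepsilon_x(L|_S).
\]
If equality holds, then we are in one of the three cases listed in Theorem \ref{thm:main}.
\end{mthm}

The proof in \cite{AZ23} is an induction on $n$ that rests on the theory of \cite{AZ22}: refinements of multi-graded linear series, almost complete series, and adjunction for stability thresholds together with its equality conditions. The surface case requires in addition Zariski decompositions, restricted volumes and two integral inequalities. The closest later work we know of is by Campo, Fujita, Sano and Tasin \cite[Section 6]{CFST26}. Following Fujita \cite[Section 11]{Fuj23}, they obtain the inequality for surfaces, and an extension to quotient singularities, by locating the barycenters of Okounkov bodies. Related convex-geometric estimates appear in \cite{Hu26}. In these works the passage from barycenters to $\delta$-invariants is again made through \cite{AZ22}.

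We also use a barycenter, but we reach it directly. Fix one system of coordinates at $x$. The log canonical threshold of a function is at least that of its initial monomial. Applied to the product of a basis of $H^0(X,mL)$, this gives
\[
\delta_x(L)\ge \frac{1}{\max_i b_i},
\]
where $(b_1,\dots,b_n)$ is the barycenter of the Okounkov body of initial exponents. In coordinates adapted to $S$, this body is an iterated pyramid over a plane convex set, and Theorem \ref{main-1} follows by comparing that set with a triangle. For the equality cases, we multiply the same product by a power of a function that vanishes on the center of a minimizing valuation. This shows that the coordinates with $b_i$ not maximal are algebraically independent on the center, which gives the dimension bounds.

Apart from basic facts on intersection numbers and valuations, we use Serre vanishing, the semicontinuity of log canonical thresholds, the description of Seshadri constants by jets, and the equidistribution theorem for Okounkov bodies. No result of \cite{AZ22} or \cite{AZ23} is used. The applications in \cite{AZ23} need further geometric arguments, which we do not revisit.

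\subsection{Structure of the paper}
Section \ref{sec:pre} contains the definitions and the statements of the standard results just mentioned. Theorem \ref{main-1} and its equality cases are proved in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:pre}

\subsection{Notation and conventions}\label{sec:notation}

The ground field is $\bC$. Throughout, $X$ is a normal projective variety of dimension $n\ge 2$, $x\in X$ is a smooth closed point, and $L$ is an ample line bundle. We put $R_m=H^0(X,mL)$ and $N_m=\dim R_m$. We trivialize $L$ near $x$ and view $R_m$ as a subspace of $\cO_{X,x}$. A real valuation $v$ of $\bC(X)/\bC$ has a center $C_X(v)$, regarded as a closed subvariety. We denote by $\Valx$ the set of nontrivial $v$ such that $x\in C_X(v)$ and the log discrepancy $A_X(v)$ is finite \cite{JM12}.

For Weil $\bR$-divisors, $D\equiv D'$ means that $D$ and $D'$ have the same intersection number with any $n-1$ line bundles. For $\bR$-Cartier divisors this is the usual numerical equivalence. A pseudo-effective divisor $D$ with $(L^{n-1}\cdot D)\le 0$ satisfies $D\equiv 0$. Indeed, given ample line bundles $A_1,\dots,A_{n-1}$, choose $c$ such that all $cL-A_i$ are ample; then $0\le (A_1\cdots A_{n-1}\cdot D)\le c^{n-1}(L^{n-1}\cdot D)$.

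\subsection{Stability thresholds and log canonical thresholds}\label{sec:delta}

For $v\in\Valx$, let $\cF_v^tR_m=\{s\in R_m\mid v(s)\ge t\}$. Following \cite{BJ20}, we set
\[
T(L;v)=\sup_{m\ge 1,\ 0\ne s\in R_m}\frac{v(s)}{m},\qquad
S(L;v)=\int_0^\infty \lim_{m\to\infty}\frac{\dim \cF_v^{mt}R_m}{N_m}\,\rd t.
\]
Both numbers are finite \cite[Section 3.1]{BJ20}. The local stability threshold is
\[
\delta_x(L)=\inf_{v\in\Valx}\frac{A_X(v)}{S(L;v)},
\]
and $v$ \emph{computes} $\delta_x(L)$ if it attains the infimum.

For $0\ne f\in\fm_x$, the log canonical threshold $\lct_x(f)$ depends only on the analytic germ of $f$, and
\begin{equation}\label{eq:lct}
\lct_x(f)\cdot v(f)\le A_X(v)\quad\text{for all } v\in\Valx;
\end{equation}
see \cite{JM12}. It is lower semicontinuous \cite[Theorem 3.1]{DK01}: if $F(z,u)$ is holomorphic near the origin of $\bC^n\times\bC$ and $F(\cdot,0)$ is not identically zero, then $\lct_0(F(\cdot,u))\ge\lct_0(F(\cdot,0))$ for all small $u$.

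\subsection{Seshadri constants and pseudo-effective thresholds}

Normality of $X$ is not needed in this subsection or the next, so both apply to the surface in Theorem \ref{main-1}. The Seshadri constant and the pseudo-effective threshold of $L$ at $x$ are
\[
\varepsilon_x(L)=\inf_{C\ni x}\frac{(L\cdot C)}{\mult_xC},\qquad
\tau_x(L)=\sup_{m\ge1,\ 0\ne s\in R_m}\frac{\mult_x(s)}{m},
\]
where $C$ runs over the irreducible curves through $x$. Let $j_m$ be the largest integer $j$ such that $R_m\to\cO_{X,x}/\fm_x^{j+1}$ is surjective. By a theorem of Demailly (see \cite[Theorem 5.1.17]{Laz04}),
\begin{equation}\label{eq:jets}
\varepsilon_x(L)=\lim_{m\to\infty}\frac{j_m}{m}>0.
\end{equation}

\subsection{Initial monomials and Okounkov bodies}\label{sec:okounkov}

Let $z_1,\dots,z_n\in\cO_{X,x}$ be a regular system of parameters. Order the exponents $a\in\bN^n$ by comparing the vectors
\[
a'=(a_1,\dots,a_{n-2},\,a_{n-1}+a_n,\,a_n)
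\]
lexicographically. For $0\neq f\in\cO_{X,x}$, let $\nu(f)=(\nu_1(f),\dots,\nu_n(f))$ be the least exponent $a$ such that $z^a$ occurs in the Taylor series of $f$. Then $\nu(fg)=\nu(f)+\nu(g)$. By Gaussian elimination, if $V\subseteq\cO_{X,x}$ is a finite dimensional subspace, then choosing one element of $V$ for each value of $\nu$ on $V\setminus\{0\}$ gives a basis of $V$.

Let $\Gamma_m=\nu(R_m\setminus\{0\})$. The \emph{Okounkov body} $\Delta\subseteq\bR_{\ge0}^n$ of $L$ is the closure of $\bigcup_{m\ge1}\frac1m\Gamma_m$. Up to the unimodular map $a\mapsto a'$, it is the usual Okounkov body for the flag with coordinates $z_1,\dots,z_{n-1},z_n/z_{n-1}$ on a blowup of $X$. By \cite[Theorem A]{LM09} and \cite[Th\'eor\`emes 0.2 and 1.12]{Bou14}, $\Delta$ is a compact convex set of volume $(L^n)/n!$, and
\begin{equation}\label{eq:equidistribution}
\lim_{m\to\infty}\frac1{N_m}\sum_{a\in\Gamma_m}\varphi\Big(\frac am\Big)=\frac1{\vol(\Delta)}\int_\Delta\varphi(y)\,\rd y
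\end{equation}
for every continuous function $\varphi$ on $\Delta$.

Given $v\in\Valx$, choose for each $a\in\Gamma_m$ a section $s_{m,a}\in R_m$ with $\nu(s_{m,a})=a$ and with $v(s_{m,a})$ as large as possible ($v$ takes finitely many values on $R_m$). If $\nu$ takes the value $a$ on $\cF_v^tR_m$, then $s_{m,a}\in\cF_v^tR_m$. Hence the $s_{m,a}$ that lie in $\cF_v^tR_m$ form a basis of it, for every $t$. (Bases compatible with two filtrations are also the starting point of \cite{AZ22}.) By dominated convergence,
\begin{equation}\label{eq:S as limit}
\frac1{mN_m}\sum_{a\in\Gamma_m}v(s_{m,a})=\int_0^\infty\frac{\dim\cF_v^{mt}R_m}{N_m}\,\rd t\ \longrightarrow\ S(L;v)\quad(m\to\infty).
\end{equation}

\section{Seshadri constants and stability thresholds}\label{sec:proof}

This section is devoted to the following result, which is the full statement of \cite[Theorem 3.1]{AZ23}.

\begin{thm}\label{thm:main}
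Let $L$ be an ample line bundle on a projective variety $X$ of dimension $n\ge2$, and let $x$ be a smooth point of $X$. Let $H_1,\dots,H_{n-2}\in|L|$ be such that $S=H_1\cap\dots\cap H_{n-2}$ is an integral surface containing $x$ as a smooth point. Write $d=(L^n)$, $\varepsilon=\varepsilon_x(L|_S)$ and $\tau=\tau_x(L|_S)$. Then
\[
\delta_x(L)\ge\frac{n+1}{d}\cdot\varepsilon .
\]
In case of equality, one of the following is true:
\begin{enumerate}
\item $\varepsilon=\tau=\sqrt d=1$, and every $H\in|L\otimes\fm_x|$ computes $\delta_x(L)$;
\item $\varepsilon=\tau=\sqrt d>1$, and $\dim C_X(v)\ge n-2$ for every valuation $v$ computing $\delta_x(L)$;
\item $\varepsilon\tau=d$, and every valuation computing $\delta_x(L)$ is a multiple of $\ord_G$ for a prime divisor $G\subseteq X$ with $x\in G$, $S\not\subseteq G$ and $L\equiv\tau G$.
\end{enumerate}
\end{thm}

Both the inequality and the restrictions on the centers come from the next statement, which holds for any choice of the parameters $z_1,\dots,z_n$. For its first part, compare \cite[Section 11]{Fuj23}.

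\begin{prop}\label{prop:barycenter}
Let $b=(b_1,\dots,b_n)$ be the barycenter of $\Delta$ and let $\beta=\max_ib_i$. Then every $v\in\Valx$ satisfies
\[
S(L;v)\le\beta\cdot A_X(v).
\]
If equality holds, then $\dim C_X(v)\ge\#\{i\mid b_i<\beta\}$.
\end{prop}

We will deduce it from the corresponding estimate for a single function. This is an instance of the familiar method of bounding log canonical thresholds by degeneration to monomials, as in \cite{dFEM04}.

\begin{lem}\label{lem:monomial}
For $v\in\Valx$ and $0\ne f\in\cO_{X,x}$, we have $v(f)\le A_X(v)\cdot\max_i\nu_i(f)$.
\end{lem}

\begin{proof}
We may assume that $f\in\fm_x$. Let $a=\nu(f)$, take an integer $q>\sum_i a_i$, and define positive integers $w_1,\dots,w_n$ by the identity $\langle w,c\rangle=\sum_jq^{n-j}c'_j$ for $c\in\bN^n$. The entries of $a'$ are less than $q$, so $\langle w,c\rangle>\langle w,a\rangle$ whenever $c'$ is lexicographically larger than $a'$. Therefore
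\[
F(z,u)=u^{-\langle w,a\rangle}f(u^{w_1}z_1,\dots,u^{w_n}z_n)
\]
is holomorphic near the origin, and $F(z,0)$ is a nonzero constant multiple of $z^a$. For $u\ne0$, the germ $F(\cdot,u)$ differs from $f$ by a scalar and a rescaling of the coordinates. Semicontinuity gives $\lct_x(f)\ge\lct_0(z^a)=1/\max_ia_i$, and we conclude by \eqref{eq:lct}.
\end{proof}

To locate the barycenter we need two more lemmas. In the setting of Theorem \ref{thm:main}, let $z_i\in R_1$ be an equation of $H_i$ for $i\le n-2$, and let $z_{n-1},z_n\in\cO_{X,x}$ lift a regular system of parameters of $\cO_{S,x}$. Then $z_1,\dots,z_n$ is a regular system of parameters of $\cO_{X,x}$. Let $\Delta\subseteq\bR^n$ and $P\subseteq\bR^2$ be the resulting Okounkov bodies of $L$ and $L|_S$, and let $e_1,\dots,e_n$ be the standard basis of $\bR^n$. The first part of the following lemma is known from the work of K\"uronya and Lozovanu \cite{KL17}. The second is a variant of the computation for complete intersection flags in \cite{Sep10,AKL14}.

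\begin{lem}\label{lem:shape}
With this notation, the following hold.
\begin{enumerate}
\item $P$ has area $d/2$ and contains $(0,0)$, $(\varepsilon,0)$ and $(0,\varepsilon)$. The maximum of $y_1+y_2$ on $P$ is $\tau$.
\item $\Delta$ is the convex hull of $e_1,\dots,e_{n-2}$ and $\{0\}\times P$. If $(p_1,p_2)$ is the barycenter of $P$, then the barycenter of $\Delta$ is
\begin{equation}\label{eq:b}
b=\frac1{n+1}\,(1,\dots,1,3p_1,3p_2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The area is $\frac12(L|_S^2)=\frac d2$. On $S$, exponents are compared first by total degree, so $\nu_1(s)+\nu_2(s)=\mult_x(s)$ for every nonzero section $s$ of $mL|_S$. This gives the assertion about $\tau$. For the same reason, if $H^0(S,mL|_S)$ surjects onto $\cO_{S,x}/\fm_x^{j+1}$, then $\nu$ takes the values $(0,0)$, $(j,0)$ and $(0,j)$ on it. Now apply \eqref{eq:jets}.

(2) For $i\le n-2$ we have $e_i=\nu(z_i)\in\Delta$. Let $s$ be a nonzero section of $mL|_S$. By Serre vanishing, some power $s^r$ lifts to $\tilde s\in R_{mr}$. The monomials in $z_{n-1},z_n$ precede all other monomials, so $\nu(\tilde s)=(0,r\nu(s))$. Thus $\{0\}\times P\subseteq\Delta$, and $\Delta$ contains the convex hull in the statement. This hull is obtained from $P$ by forming a pyramid of height one $n-2$ times. Its volume is therefore $\frac d2\cdot\frac13\cdots\frac1n=\vol(\Delta)$, so it equals $\Delta$. Finally, the barycenter of a $k$-dimensional pyramid is the average of its apex and the barycenter of its base with weights $1$ and $k$, which gives \eqref{eq:b}.
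\end{proof}

The last lemma is a classical comparison with a triangle. The same change-of-sign argument is used in \cite[Lemma 3.4]{AZ23}, where it serves to analyze the equality cases.

\begin{lem}\label{lem:triangle}
Let $\varepsilon,\lambda>0$, and let $P\subseteq\bR^2_{\ge0}$ be a compact convex set of area $\frac12\varepsilon\lambda$ containing $(0,0)$, $(\varepsilon,0)$ and $(0,\varepsilon)$. Then its barycenter $(p_1,p_2)$ satisfies $3p_2\le\lambda$, with equality only if $P$ is the triangle with vertices $(0,0)$, $(\varepsilon,0)$, $(0,\lambda)$. The same holds with the two coordinates exchanged.
\end{lem}

\begin{proof}
Let $(u,h)$ be a highest point of $P$. The triangle $P'$ with vertices $(0,0)$, $(\varepsilon,0)$, $(u,h)$ lies in $P$, so $h\le\lambda$. For $0\le t\le\lambda$, let $\ell(t)$ be the length of the slice of $P$ at height $t$, and put $\phi(t)=\ell(t)-\varepsilon(1-t/\lambda)$. Then $\int_0^\lambda\phi(t)\,\rd t=0$. The function $\phi$ is nonnegative at $0$, concave on $[0,h]$, and negative on $(h,\lambda)$. Hence there is a number $c$ such that $\phi\ge0$ on $(0,c)$ and $\phi\le0$ on $(c,\lambda)$, and
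\[
\frac{\varepsilon\lambda}2\Big(p_2-\frac\lambda3\Big)=\int_0^\lambda t\,\phi(t)\,\rd t=\int_0^\lambda(t-c)\,\phi(t)\,\rd t\le0.
\]
If equality holds, then $\phi=0$ almost everywhere. Thus $h=\lambda$, and $P=P'$ since their areas agree. As $(0,\varepsilon)\in P'$ and $u\ge0$, we must have $u=0$. The last assertion follows from the symmetry of the hypotheses.
\end{proof}

We can now prove Proposition \ref{prop:barycenter} and Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:barycenter}]
Let $0\ne g\in\cO_{X,x}$ and $t\ge0$. Apply Lemma \ref{lem:monomial} to
\[
f=g^{\lfloor tmN_m\rfloor}\prod_{a\in\Gamma_m}s_{m,a},
\]
divide by $mN_m$, and let $m\to\infty$. By \eqref{eq:equidistribution} and \eqref{eq:S as limit}, we obtain
\begin{equation}\label{eq:key}
S(L;v)+t\,v(g)\le A_X(v)\cdot\max_i\big(b_i+t\,\nu_i(g)\big).
\end{equation}
For $t=0$ this is the required inequality.

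Let $I=\{i\mid b_i<\beta\}$ and suppose that $\dim C_X(v)<\#I$. The functions $z_i$ with $i\in I$ are then algebraically dependent on $C_X(v)$, so we may take for $g$ a nonzero polynomial in these functions that vanishes on $C_X(v)$. We have $v(g)>0$, and $\nu_i(g)=0$ for $i\notin I$. For small $t>0$ the maximum in \eqref{eq:key} is thus still $\beta$, and we get $S(L;v)<\beta\cdot A_X(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the coordinates of Lemma \ref{lem:shape} and put $\lambda=d/\varepsilon$. Comparing areas in Lemma \ref{lem:shape}(1) gives $\varepsilon\le\sqrt d$, so $\lambda\ge\sqrt d\ge1$. By Lemma \ref{lem:triangle} we also have $\lambda\ge3p_1$ and $\lambda\ge 3p_2$. Hence $\beta\le\frac{\lambda}{n+1}$ by \eqref{eq:b}, and Proposition \ref{prop:barycenter} yields
\[
\delta_x(L)\ge\frac1\beta\ge\frac{n+1}\lambda=\frac{n+1}d\cdot\varepsilon .
\]

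Assume from now on that equality holds. Then $\beta=\frac\lambda{n+1}$, and every valuation computing $\delta_x(L)$ gives equality in Proposition \ref{prop:barycenter}.

Consider first the case $\varepsilon=\sqrt d$. By Lemma \ref{lem:shape}(1), $P$ is the triangle with vertices $(0,0)$, $(\varepsilon,0)$, $(0,\varepsilon)$, and so $\tau=\varepsilon$. If $d>1$, then $\lambda>1$ and $b_i<\beta$ for $i\le n-2$, so Proposition \ref{prop:barycenter} gives (2). If $d=1$, then any $H\in|L\otimes\fm_x|$ is a prime divisor, because $(L^{n-1}\cdot H)=1$. Since $\cF^j_{\ord_H}R_m\cong R_{m-j}$ for integers $j\ge0$, we have
\[
S(L;\ord_H)=\int_0^1(1-t)^n\,\rd t=\frac1{n+1}.
\]
Thus $H$ computes $\delta_x(L)=n+1$, which gives (1).

It remains to treat the case $\varepsilon<\sqrt d$, in which $\lambda>\max\{1,\varepsilon\}$. By \eqref{eq:b}, one of $3p_1$ and $3p_2$ equals $\lambda$. By Lemma \ref{lem:triangle}, $\{0\}\times P$ is then the triangle with vertices $0$, $\lambda e_k$, $\varepsilon e_l$, where $\{k,l\}=\{n-1,n\}$. Lemma \ref{lem:shape} now shows that $\tau=\lambda$, that is, $\varepsilon\tau=d$, and that $b_i<\beta=b_k$ for all $i\ne k$. Let $v$ compute $\delta_x(L)$. By Proposition \ref{prop:barycenter} its center is a prime divisor $G\ni x$. After rescaling we therefore have $v=\ord_G$ and $S(L;v)=\beta$.

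Let $g\in\fm_x$ be a local equation of $G$. Since $g^{v(s_{m,a})}$ divides $s_{m,a}$ in $\cO_{X,x}$, we have
\begin{equation}\label{eq:divisibility}
v(s_{m,a})\cdot\nu_i(g)\le a_i\quad\text{for all } a\in\Gamma_m \text{ and all } i.
\end{equation}
Averaging over $\Gamma_m$ and using \eqref{eq:equidistribution} and \eqref{eq:S as limit}, we get $\beta\cdot\nu_i(g)\le b_i$ for all $i$. As $\nu(g)\in\bN^n\setminus\{0\}$, this forces $\nu(g)=e_k$. In particular the monomial $z_k$ occurs in $g$, so $S\not\subseteq G$.

Put $T=T(L;v)$. By \eqref{eq:divisibility} we have $v(s_{m,a})\le\min\{a_k,mT\}$, and averaging once more gives
\[
\int_\Delta y_k\,\rd y=\vol(\Delta)\cdot S(L;v)\le\int_\Delta\min\{y_k,T\}\,\rd y.
\]
Hence $y_k\le T$ on $\Delta$. Since $\tau e_k\in\Delta$, we find $\tau\le T$, so $L-\tau G$ is pseudo-effective.

Finally, $\dim(G\cap S)\le1$, so $H_1\cdots H_{n-2}\cdot G$ is an effective $1$-cycle with support $G\cap S$. One of its components is a curve $C\subseteq S$ through $x$, and thus $(L^{n-1}\cdot G)\ge(L\cdot C)\ge\varepsilon$. It follows that
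\[
\big(L^{n-1}\cdot(L-\tau G)\big)\le d-\varepsilon\tau=0.
\]
By Section \ref{sec:notation} we conclude that $L\equiv\tau G$, which gives (3).
\end{proof}

\end{document}
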